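\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\prb}{\overline{\mathbb{P}}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\title{Universal optimality of a greedy randomized algorithm in a large-scale service system with packing constraints}
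\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dynamic packing of customers into servers, a model of virtual machine placement in a cloud. Customers arrive as a Poisson process, are never moved, and leave when served. The goal is to keep few servers occupied. The Greedy-Random (GRAND) algorithm of Stolyar and Zhong sends each customer to a random server in which it fits, chosen among the occupied servers and a reserve of empty ones. Its asymptotic optimality is known for a fixed finite set of server configurations and exponential service times.

We show that neither assumption is needed. Let the reserve be $Z^p$, where $Z$ is the number of customers present and $13/14<p<1$. Then GRAND is asymptotically optimal for every type space, every monotone packing constraint and every service time distribution with finite mean, even in comparison with an optimal repacking at every instant.

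This follows from a finite-scale bound whose constant depends only on $p$. With $I$ types and $r$ customers on average, the optimality gap per customer is $O(\log(I\log r)/\log r)$ plus a service time tail term, however many configurations there are. For $(\log r)^3\le I\le\sqrt r$, no algorithm making polynomially many feasibility tests achieves a better order. We also prove that the steady-state limit under GRAND($aZ$) is insensitive to the service time distributions, which answers a question of Stolyar and Zhong.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A cloud data center must assign each arriving virtual machine to a physical host at once, and would like to keep as few hosts as possible in use. The standard stochastic model of this problem \cite{St13,SZ13,SZ15} has infinitely many identical servers. Several customers may share a server, subject to packing constraints. A customer stays in its server for a random service time and then leaves. The objective is the mean number of occupied servers. The scale of the system is $r$, the mean number of customers present.

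The Greedy-Random (GRAND) algorithm \cite{SZ15} keeps some empty servers, called zero-servers, in reserve. An arriving customer goes to a uniformly random server among the zero-servers and the occupied servers in which it fits. The algorithm needs only the number $Z$ of customers present and a way to test whether a customer fits. Stolyar and Zhong proved that it is asymptotically optimal with $aZ$ zero-servers, when $r\to\infty$ and then $a\to0$ \cite{SZ15}. They later proved the same for $Z^p$ zero-servers as $r\to\infty$, provided $p$ exceeds a threshold that depends on the packing constraints \cite{SZ21}.

Both theorems assume a fixed finite set of configurations and exponential service times. The first assumption leaves out the situation GRAND was designed for, in which configurations are too numerous to list. It also excludes continuously distributed demands. Removing the second was posed as a problem in \cite[Remark 3 and Section 7]{SZ15}.

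In this paper we remove both. Our results are as follows.
\begin{itemize}
\item[(a)] For any fixed $p\in(13/14,1)$, GRAND($Z^p$) is asymptotically optimal in \emph{every} system. The type space, the monotone packing constraint and the joint law of type and service time are arbitrary, except that the mean service time is finite. This covers vector and geometric packing in any dimension, with any demand distribution, and with any conflict constraints.
\item[(b)] There is a bound at finite scale, from any initial packing. Up to a service time tail term, GRAND($Z^p$) uses at most $O(\log n/\log r)$ more servers per customer than an optimal packing of $n$ random customers. This holds for all $n\ge2$, with a constant depending only on $p$.
\item[(c)] With $I$ types, a scale polynomial in $I$ suffices for any fixed accuracy. Over a wide range of $I$, the worst-case gap of GRAND has the smallest order possible for an algorithm that learns the constraints from polynomially many tests.
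\item[(d)] The steady-state limit under GRAND($aZ$), found in \cite{SZ15} for exponential service times, holds for all service time distributions with the same means.
\end{itemize}

The proof does not use fluid limits. We fix the whole input and follow the entropy of the resulting random packing. This shows that GRAND, observed backward in time, is again nearly GRAND. From that we deduce approximate detailed balance, and then an approximate dual solution of the packing problem. No step depends on the number of types or configurations.

\subsection{Brief review of previous work}

The model was introduced in \cite{St13}. That paper and \cite{SZ13} analyze algorithms that track the number of servers in each configuration. The closest works to ours are \cite{SZ15} and \cite{SZ21}. The latter requires $p>1-1/(8\kappa_0)$, where $\kappa_0-1$ is the largest number of customers a server can hold. This threshold is at least $15/16$, so (a) contains the main theorem of \cite{SZ21}. GRAND has also been studied with heterogeneous servers \cite{St17} and ranked servers \cite{St24}, and a randomized Best Fit rule is analyzed in \cite{GZS14}. All these papers assume finitely many configurations and exponential service times.

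Hong, Xie and Wang \cite{HXW} obtain a gap of $O(\sqrt r)$ servers with a policy built from the solution of a linear program over configurations. They assume finitely many job phases, Markovian jobs and a bounded number of jobs per server. For a fixed system of that kind, their bound is smaller than ours. Our concern is with guarantees that hold in all systems, for an algorithm that knows none of the parameters.

For one-dimensional bin packing without departures, see \cite{RT93,GR20}. First Fit with departures in a different model, contiguous storage on a half-line, is studied in \cite{ESW}.

Several of our tools have clear antecedents. An entropy-like Lyapunov function is the main tool of \cite{SZ15}. Relative entropy is used for mean-field networks in \cite{Tibi} and for many-server fluid equations with general service times in \cite{AKKR}. The links between time reversal, partial balance and insensitivity are classical \cite{Kelly,Zachary}, and our use of residual service times is in the spirit of \cite{Zachary}. Lemma~\ref{lem-cancel} is a sample compression argument \cite{LW86}. The lower bound in (c) uses the standard device of hiding a random structure from an oracle algorithm, as in \cite{SF11}.

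\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} contains the model and the theorems. Section~\ref{sec-static} derives optimality and the explicit rates from the finite-scale bound, and proves the lower bound. Section~\ref{sec-reversal}, the core of the paper, establishes approximate detailed balance. Section~\ref{sec-product} uses it to prove the finite-scale bound and insensitivity. Section~\ref{sec-discussion} discusses what remains open.

\subsection{Basic notation and conventions}

Logarithms are natural, $x^+=\max(x,0)$, and $\one\{\cdot\}$ is an indicator. We write $s+y$ and $s-y$ for a set or multiset $s$ with one element added or removed, and $|s|$ for its size. Convergence in distribution is denoted by $\Longrightarrow$. The relative entropy of two distributions on a finite set is $\KL(J\|\pi)$, and Pinsker's inequality reads $\|J-\pi\|_1\le\sqrt{2\,\KL(J\|\pi)}$.

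We use two facts about a Poisson process $\omega$ with diffuse $\sigma$-finite intensity $\Lambda$ \cite[Chapters 3 and 4]{LP}. If $h$ is bounded and supported on a set of finite intensity, then
\begin{equation}\label{eq-laplace}
\E\exp\sum_{y\in\omega}h(y)=\exp\int(e^h-1)\,d\Lambda .
\end{equation}
For measurable $F\ge0$, the Mecke formula states that
\begin{equation}\label{eq-mecke}
\E\sum_{y_1,\dots,y_m\in\omega\ \mathrm{distinct}}F\big(y_1,\dots,y_m;\,\omega\setminus\{y_1,\dots,y_m\}\big)
=\int\E F(y_1,\dots,y_m;\omega)\,d\Lambda^m .
\end{equation}

\section{Model and main results}
\label{sec-model}

Customer types belong to a standard Borel space $\ci$. A \emph{configuration} is a finite multiset of types. The set $\bar\ck$ of \emph{feasible} configurations is measurable and contains all singletons. It is \emph{monotone}: every sub-multiset of a feasible configuration is feasible. Feasible configurations may be arbitrarily large.

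Each customer has a \emph{mark} $\sigma$, which consists of its type and its service time $\tau(\sigma)>0$. Marks are i.i.d.\ with law $\nu$, and the type and service time may be dependent. We choose the time unit so that the mean service time is $1$. We call $(\ci,\bar\ck,\nu)$ a \emph{system}. A collection of marks or of customers is feasible if its multiset of types is feasible. We say that $\sigma$ \emph{fits} $s$ if $s+\sigma$ is feasible.

The input $\omega$ is a Poisson process of customers $y=(t_y,\sigma_y)$, $t_y\in\R$, with intensity $r\,dt\,\nu(d\sigma)$. Customer $y$ arrives at time $t_y$ and departs at time $d_y=t_y+\tau(\sigma_y)$. Let $Y(t)=\{y:t_y\le t<d_y\}$ and $Z(t)=|Y(t)|$. Then $Z(t)$ is Poisson with mean $r$. Given $Z(t)$, the marks in $Y(t)$ are i.i.d.\ with law
\[
\rho(d\sigma)=\tau(\sigma)\,\nu(d\sigma).
\]
Put $\beta(T)=\rho\{\sigma:\tau(\sigma)>T\}$, and note that $\beta(T)\to0$ as $T\to\infty$.

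We identify an occupied server with the set of its customers, and write $\emptyset$ for an empty server. A \emph{packing} is a partition of a finite set of customers into feasible sets. The state at time $t$ is a packing $P(t)$ of $Y(t)$, and $N(t)=|P(t)|$ is the number of occupied servers.

\begin{definition}[GRAND($\varphi$) algorithm]
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\varphi(z)/z$ nonincreasing. When a customer arrives and finds $Z$ others, $\max\{1,\lceil\varphi(Z)\rceil\}$ empty servers are designated as zero-servers. The customer joins a server chosen uniformly among the zero-servers and the occupied servers that it fits.
\end{definition}

The choices $\varphi(z)=az$ and $\varphi(z)=z^p$ give GRAND($aZ$) and GRAND($Z^p$). The algorithm does not observe service times.

We run GRAND from time $0$. The initial packing $P(0)$ of $Y(0)$ is arbitrary, except that it and the arrivals up to time $0$ are jointly independent of later arrivals. One such choice is the \emph{stationary regime}, obtained by running GRAND from the last time before $0$ at which the system was empty. We write $N^r(\infty)$, $Y^r(\infty)$, and so on, for stationary quantities.

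Let $\OPT(Y)$ be the least number of servers in a packing of $Y$. Define
\[
L_n=\frac1n\,\E\,\OPT(\sigma_1,\dots,\sigma_n),\qquad L^*=\inf_nL_n=\lim_{n\to\infty}L_n,
\]
where $\sigma_1,\sigma_2,\dots$ are i.i.d.\ with law $\rho$. The limit exists because $nL_n$ is subadditive. Any algorithm, even one that repacks all customers at every instant, satisfies
\begin{equation}\label{eq-lower}
\E N(t)\ge\E\,\OPT(Y(t))\ge rL^*.
\end{equation}

We can now state the {\bf main results}. For $p\in(13/14,1)$, put
\[
\alpha=(14p-13)/24>0 .
\]

\begin{thm}\label{th-bound}
For each $p\in(13/14,1)$ there is a constant $C$, depending only on $p$, with the following property. Consider any system under GRAND($\varphi$), with any initial packing, and suppose that $c=\varphi(r)$ satisfies $r^p\le c<r$. Then for every integer $n\ge2$ and every $H\ge r^{1/3}$,
\begin{equation}\label{eq-main}
\frac1{rH}\int_0^H\E N(t)\,dt\;\le\;L_n+C\,\frac{\log n}{\log(r/c)}+\beta(r^\alpha).
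\end{equation}
\end{thm}

\begin{thm}\label{th-opt}
Suppose that $\varphi(z)/z\to0$, and that $\varphi(z)\ge z^p$ for some $p\in(13/14,1)$ and all large $z$. Then in every system under GRAND($\varphi$), as $r\to\infty$,
\[
\frac1r\,\E\big[N^r(\infty)-\OPT(Y^r(\infty))\big]\to0
\qquad\text{and}\qquad
\E\Big|\frac{N^r(\infty)}r-L^*\Big|\to0 .
\]
Under GRAND($aZ$), the upper limits of both quantities as $r\to\infty$ tend to $0$ as $a\downarrow0$.
\end{thm}

For the next theorem, suppose that $\ci=\{1,\dots,I\}$, that $\bar\ck$ is finite, and that each type $i$ has $\rho$-probability $\rho_i>0$. Write configurations as vectors $\bk$, let $\be_i$ be the unit vectors, and let $\ck$ be the set of nonzero feasible configurations. Let $x^r_{\bk}$ be the number of servers in configuration $\bk$, divided by $r$. Put
\[
\cx=\Big\{\bx\in\R_+^{\ck}:\ \sum_{\bk}k_ix_{\bk}=\rho_i\ \text{for all }i\Big\}.
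\]
By \cite[Section 2]{SZ15}, for each $a\in(0,1)$ there is exactly one point $\bx^{*,a}\in\cx$ of the form
\begin{equation}\label{eq-product}
x_{\bk}=a\prod_i\frac{\vartheta_i^{k_i}}{k_i!},\quad\bk\in\ck,\qquad\text{for some }\vartheta_1,\dots,\vartheta_I>0 .
\end{equation}
It depends on the service time distributions only through the numbers $\rho_i$.

\begin{thm}\label{th-insens}
In this setting, fix $a\in(0,1)$. Under GRAND($aZ$), with arbitrary service time distributions, $\bx^r(\infty)\Longrightarrow\bx^{*,a}$ as $r\to\infty$.
\end{thm}

The last two theorems concern the size of the gap. Write
\[
\mathrm{Gap}=\frac1{rH}\int_0^H\E N(t)\,dt-L^*.
\]

\begin{thm}\label{th-rates}
Consider GRAND($Z^p$) with $p\in(13/14,1)$, $r\ge3$, $H\ge r^{1/3}$ and any initial packing. There is a constant $C$, depending only on $p$, such that the following hold.

(i) In every system with $I$ types,
\[
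\mathrm{Gap}\le C\,\frac{\log(I\log r)}{\log r}+\beta(r^\alpha).
\]

(ii) For one-dimensional bin packing, with any distribution of sizes on $(0,1]$,
\[
\mathrm{Gap}\le C\,\frac{\log\log r}{\log r}+\beta(r^\alpha).
\]
\end{thm}

An \emph{oracle algorithm} starts at time $0$ with every customer in a separate server. It may know $\nu$ and all of $\omega$, and it may repack at any time. It learns $\bar\ck$ only by testing configurations for feasibility. Each configuration it uses must be a singleton, or be contained in one already tested and found feasible. GRAND is such an algorithm, and it makes at most $r^2H$ tests on average in $[0,H]$.

\begin{thm}\label{th-oracle}
For each $D\ge1$ there is a constant $C_D$ with the following property. Let $r\ge C_D$, $H>0$ and $(\log r)^3\le I\le\sqrt r$. Suppose that an oracle algorithm makes at most $r^D$ tests on average in $[0,H]$, in every system with at most $I$ types. Then in some such system, with exponential service times,
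\[
\mathrm{Gap}\ge\frac{\log I}{C_D\log r}.
\]
\end{thm}

In this range of $I$, with $H=r^{1/3}$ and $D\ge3$, the lower bound matches Theorem~\ref{th-rates}(i) up to a constant factor.

\medskip
{\bf Remark 1.} Give each packing $P$ of a fixed set of customers the weight $c^{|P|}$. Under this Gibbs measure, the conditional law of one customer's server, given the packing of the others, is the GRAND rule with $c$ zero-servers. The true dynamics need not preserve the Gibbs measure, because departing customers are replaced by different ones. However, arrivals and departures have the same rate and the same mark distribution, so their effects on the free energy nearly cancel. Now let $X(\sigma)$ be the number of servers available to mark $\sigma$, and call $\log(r/X(\sigma))/\log(r/c)$ the price of $\sigma$. We will show, roughly, that occupied servers have total price at least $1$, while feasible sets of customers have total price at most $1$. Weak duality then gives optimality.

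\section{Proofs of Theorems~\ref{th-opt}, \ref{th-rates} and \ref{th-oracle}}
\label{sec-static}

These proofs need nothing about the dynamics of GRAND beyond Theorem~\ref{th-bound}, so we give them first.

\begin{proof}[Proof of Theorem~\ref{th-opt}]
In the stationary regime, the left side of \eqref{eq-main} is $\E N^r(\infty)/r$. Let $r\to\infty$ and then $n\to\infty$. This gives $\limsup_r\E N^r(\infty)/r\le L^*$, and \eqref{eq-lower} yields the first claim.

Changing one mark changes $\OPT$ by at most $1$. By the Efron--Stein inequality, the variance of $\OPT(\sigma_1,\dots,\sigma_n)$ is therefore at most $n/2$. Since $L_n\to L^*$, it follows that $\OPT(Y^r(\infty))/r\to L^*$ in $L^1$. As $N\ge\OPT$, the second claim follows from the first.

Under GRAND($aZ$) we have $c=ar\ge r^p$ for large $r$. The same argument applies if we let $r\to\infty$, then $a\to0$, then $n\to\infty$.
\end{proof}

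\begin{proof}[Proof of Theorem~\ref{th-rates}]
Suppose there are $I$ types. For $\by\in\R_+^I$, let $\mathrm{LP}(\by)$ be the infimum of $\sum_{\bk}x_{\bk}$ over finitely supported $\bx\ge0$ on feasible configurations with $\sum_{\bk}\bk\,x_{\bk}\ge\by$. This function is convex and positively homogeneous. Since singletons are feasible, it is $1$-Lipschitz in the $1$-norm. For integer $\by$, rounding up a basic solution gives $\mathrm{LP}(\by)\le\OPT(\by)\le\mathrm{LP}(\by)+I$.

Let $\by$ count the types among $\sigma_1,\dots,\sigma_n$, and let $\brho=(\rho_i)$. Then $\E\by=n\brho$ and $\E\|\by-n\brho\|_1\le\sum_i\sqrt{n\rho_i}\le\sqrt{In}$. Jensen's inequality gives $L_n\ge\mathrm{LP}(\brho)$. Hence
\begin{equation}\label{eq-lp}
L^*=\mathrm{LP}(\brho),\qquad L_n\le L^*+\sqrt{I/n}+I/n .
\end{equation}
Part (i) follows from \eqref{eq-main} with $n=I\lceil\log r\rceil^2$, because $\log(r/c)=(1-p)\log r$.

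For (ii) we use linear grouping \cite{FL81}. Write a size drawn from $\rho$ as $F^{-1}(U)$, where $F^{-1}$ is the quantile function and $U$ is uniform on $(0,1]$. The rounded size $F^{-1}(\lceil IU\rceil/I)$ is at least the true size and takes at most $I$ values. When $U\le1-1/I$, it is at most $F^{-1}(U+1/I)$. Since $U+1/I$ modulo $1$ is uniform, rounding increases $L^*$ by at most $1/I$. Applying \eqref{eq-lp} to the rounded sizes gives
\[
L_n\le L^*+1/I+\sqrt{I/n}+I/n .
\]
Now use \eqref{eq-main} with $I=\lceil\log r\rceil$ and $n=I^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-oracle}]
Let $k=\lceil2(D+2)\log r/\log I\rceil$. Then $k\le(2D+5)\log r/\log I$, and $8k\le\sqrt I$ for large $r$. Take $I'=4k\lfloor I/(4k)\rfloor\ge I/2$ equally likely types, with exponential service times of mean $1$. Split the types uniformly at random into groups of size $4k$.

Declare a configuration feasible if it has size at most $k$, or if it consists of distinct types from one group. By \eqref{eq-lp}, $L^*\le1/(4k)$. A fixed configuration of size greater than $k$ is feasible with probability at most
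\[
(4k/I')^k\le I^{-k/2}\le r^{-D-2}.
\]

Run the algorithm against a false oracle that accepts exactly the configurations of size at most $k$. The tests made in this run are independent of the groups. So with probability at least $1-1/r$, the first $r^{D+1}$ answers agree with those of the true oracle. By Markov's inequality, the true run makes at most $r^{D+1}$ tests with probability at least $1-1/r$.

When both events occur, no server holds more than $k$ customers during $[0,H]$. The Cauchy--Schwarz inequality then gives
\[
\E N(t)\ge\frac{r-\sqrt{2(r+1)}}k\ge\frac r{2k},\qquad0\le t\le H .
\]
This is an average over the groups, so some choice of groups has $\mathrm{Gap}\ge1/(4k)$.
\end{proof}

\section{Time reversal and detailed balance under GRAND}
\label{sec-reversal}

In this section and the next, the assumptions of Theorem~\ref{th-bound} are in force. We take $r\ge r_0(p)$ large, and $C$ denotes constants that depend only on $p$. Put
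\[
\ell=\log r,\qquad a=\frac cr,\qquad T=r^\alpha,\qquad q=\frac{\ell^2}c,\qquad
\eps=(q^2r\ell)^{1/3}=\ell^{5/3}(a^2r)^{-1/3}.
\]
Then $q\le1/4$, $qr\ge\ell^2$ and $\max\{q,r^{-1/3}\}\le\eps\le1$. In particular, $H\eps\ge1$.

For a packing $P$ and a mark $\sigma$, let
\[
X(\sigma;P)=c+\#\{B\in P:\sigma\text{ fits }B\}.
\]
Define a distribution $\pi_\sigma(\cdot\,;P)$ on $P\cup\{\emptyset\}$ by giving mass $c/X(\sigma;P)$ to $\emptyset$, and mass $1/X(\sigma;P)$ to each $B\in P$ that $\sigma$ fits. This is the GRAND rule with exactly $c$ zero-servers.

An \emph{event} $e$ is an arrival or a departure in $(0,H]$. Almost surely, no two events are simultaneous. Let $t_e$ be the time of the event and $\sigma_e$ the mark of the customer concerned. Put $\chi_e=1$ for an arrival and $\chi_e=-1$ for a departure. Let $P_e$ be the packing of the \emph{other} customers, and $Z_e$ their number. Let $s_e\in P_e\cup\{\emptyset\}$ be the server that the customer joins or leaves. By \eqref{eq-mecke}, for any $h\ge0$,
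\begin{equation}\label{eq-palm}
\E\sum_{e:\chi_e=1}h(Z_e)=\E\sum_{e:\chi_e=-1}h(Z_e)=rH\,\E h(Z(0)).
\end{equation}

A \emph{$u$-sample} of $P$ is a random subfamily that contains each server of $P$ independently with probability $u$. Samples are always drawn with fresh randomness. The symbol $\E_P$ denotes expectation over such auxiliary randomness alone, with $P$ and all other arguments held fixed.

\subsection{Arrivals and departures cancel}

The packing at a departure may depend on the departing customer in a complicated way. The first lemma shows that this dependence is negligible for any statistic that can be read from a small sample.

\begin{lem}\label{lem-cancel}
Let $\gamma_t(\sigma;S)$ be a measurable function of a time, a mark and a finite family $S$ of disjoint finite sets of customers. Assume that $|\gamma_t|\le1$ and $|\gamma_t-\gamma_{t'}|\le|t-t'|$. Put $G_t(\sigma;P)=\E_P\,\gamma_t(\sigma;S)$, where $S$ is a $2q$-sample of $P$. Then
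\[
\Big|\E\sum_e\chi_e\,G_{t_e}(\sigma_e;P_e)\Big|\le C\eps rH .
\]
\end{lem}

\begin{proof}
Let $\delta_0=\eps/(qr)$, so that $\delta_0\le\eps\le1$. Divide $(0,H]$ into windows of equal length $\delta\in[\delta_0/2,\delta_0]$, and note that $r\delta\ge1$. It suffices to bound the contribution of one window $(t,t+\delta]$ by $C\eps r\delta$. The number $Q$ of events in the window is the sum of two Poisson variables of mean $r\delta$. Thus $\E Q=2r\delta$ and $\E Q^2\le8r^2\delta^2$.

If two packings differ by one customer, their $2q$-samples can be coupled to agree with probability $1-2q$. Hence, for each event in the window,
\[
|G_{t_e}(\sigma_e;P_e)-G_t(\sigma_e;P(t))|\le4qQ+\delta .
\]
The expected sum of these errors is at most $32qr^2\delta^2+2r\delta^2\le C\eps r\delta$.

It remains to bound $|\E\sum_{y\in\omega}\xi(y)\gamma_t(\sigma_y;S)|$, where $S$ is a $2q$-sample of $P(t)$ and
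\[
\xi(y)=\one\{t_y\in(t,t+\delta]\}-\one\{d_y\in(t,t+\delta]\}.
\]
For each mark, $\xi$ integrates to $0$ over the arrival time, and $\xi^2$ integrates to at most $2\delta$. Let $|\lambda|\le1$, and recall that $e^x-1\le x+x^2$ for $|x|\le1$. By \eqref{eq-laplace}, every \emph{deterministic} family $F$ satisfies
\begin{equation}\label{eq-mgf}
\E\exp\Big(\lambda\sum_{y\in\omega}\xi(y)\gamma_t(\sigma_y;F)\Big)\le e^{2\lambda^2r\delta}.
\end{equation}

Write $\cup F$ for the set of customers covered by $F$, and $\|F\|$ for their number. Summing over all families $F$ of disjoint nonempty subsets of $Y(t)$, define
\[
\Xi=\sum_F(2r)^{-\|F\|}\exp\Big(\lambda\sum_{y\in\omega\setminus\cup F}\xi(y)\gamma_t(\sigma_y;F)\Big).
\]
A set of size $m$ has $m!$ orderings and at most $m!$ partitions. The customers present at time $t$ have total intensity $r$. So \eqref{eq-mecke} and \eqref{eq-mgf} give
\[
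\E\,\Xi\le\sum_{m\ge0}(2r)^{-m}r^me^{2\lambda^2r\delta}=2e^{2\lambda^2r\delta}.
\]
The sample $S$ is one of the families in the sum, and $\E\|S\|=2qr$. Therefore
\[
\lambda\,\E\sum_{y\in\omega\setminus\cup S}\xi(y)\gamma_t(\sigma_y;S)
\le\E\|S\|\log(2r)+\E\log\Xi
\le2qr\log(2r)+\log2+2\lambda^2r\delta .
\]
The customers in $\cup S$ contribute at most $\|S\|$ in absolute value. Taking $\lambda=\pm\eps$, we obtain
\[
\Big|\E\sum_{y\in\omega}\xi(y)\gamma_t(\sigma_y;S)\Big|\le Cqr\ell/\eps+2\eps r\delta .
\]
Finally, $qr\ell/\eps=\eps r\delta_0\le2\eps r\delta$ by the definition of $\eps$.
\end{proof}

Two independent $q$-samples can be produced from one $2q$-sample. Send each sampled server to both, to the first only, to the second only or to neither, with probabilities $q/2$, $(1-q)/2$, $(1-q)/2$ and $q/2$. So Lemma~\ref{lem-cancel} also applies when $\gamma_t$ depends on two independent $q$-samples, and on further randomness whose conditional law given the samples does not involve $P$. One simply integrates out the additional randomness.

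We use this with an \emph{exponential race}. Give each $B\in P$ an independent exponential clock $\theta_B$ of rate $1$, and give $\emptyset$ an independent clock $\theta_\emptyset$ of rate $c$. Let $\theta(\sigma)$ be the earliest clock among $\emptyset$ and the servers that $\sigma$ fits, and let $s(\sigma)$ be its owner. Then $\theta(\sigma)$ is exponential with rate $X(\sigma;P)$, and $s(\sigma)$ has law $\pi_\sigma(\cdot\,;P)$.

Put $\theta_0=-\log(1-q)\in[q,1]$, and call $B$ \emph{visible} if $\theta_B\le\theta_0$. The visible servers form a $q$-sample. Given this sample, their clocks are i.i.d.\ with a fixed law. The \emph{visible data} are the visible servers, their clocks and $\theta_\emptyset$. For each $\sigma$ they determine $\min\{\theta(\sigma),\theta_0\}$. They also determine $s(\sigma)$ whenever $\theta_\emptyset\le\theta_0$, and
\begin{equation}\label{eq-race}
\pr\{\theta_\emptyset>\theta_0\}=e^{-c\theta_0}\le e^{-\ell^2}.
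\end{equation}

\subsection{Departures look like reversed arrivals}

Let $J_e$ be the conditional law of $s_e$ given $\omega$ and $P_e$, and put
\[
\KL_e=\KL\big(J_e\,\|\,\pi_{\sigma_e}(\cdot\,;P_e)\big).
\]
For an arrival, $J_e$ is the GRAND rule itself. The point of the next lemma is that it covers departures as well.

\begin{lem}\label{lem-entropy}
$\E\sum_e\KL_e\le C\ell\eps rH$.
\end{lem}

\begin{proof}
\emph{Arrivals.} The number of zero-servers is $\tilde c=\max\{1,\lceil\varphi(Z_e)\rceil\}$. The ratio of $J_e$ to $\pi_{\sigma_e}$ is at most $\max\{\tilde c/c,c/\tilde c\}$, so $\KL_e\le|\log(\tilde c/c)|$. The assumptions on $\varphi$ give
\[
c\min\{1,Z_e/r\}\le\tilde c\le c\max\{1,Z_e/r\}+1 .
\]
Thus $\KL_e\le2|Z_e-r|/r+1/c$ if $Z_e\ge r/2$, and $\KL_e\le\ell$ otherwise. By \eqref{eq-palm},
\begin{equation}\label{eq-arr}
\E\sum_{e:\chi_e=1}\KL_e\le Cr^{-1/2}\,rH\le C\eps rH .
\end{equation}

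\emph{The free energy.} Condition on $\omega$. For a random packing $P$ of a set of customers determined by $\omega$, with conditional law $\mu$, define
\[
\mathcal F(P)=\E\big[\log\mu(P)-|P|\log c\ \big|\ \omega\big].
\]
Let $P_e^+$ be $P_e$ with the customer of event $e$ inserted in $s_e$. The map $(P_e,s_e)\mapsto P_e^+$ is injective, and $|P_e^+|=|P_e|+\one\{s_e=\emptyset\}$. Hence
\[
\mathcal F(P_e^+)-\mathcal F(P_e)
=\E\big[\log J_e(s_e)-\one\{s_e=\emptyset\}\log c\ \big|\ \omega\big]
=\E\big[\KL_e-\log X(\sigma_e;P_e)\ \big|\ \omega\big].
\]
An arrival changes the state from $P_e$ to $P_e^+$, and a departure does the reverse. Summing over events, we get
\begin{equation}\label{eq-free}
\E\sum_{e:\chi_e=-1}\KL_e
=\E\sum_{e:\chi_e=1}\KL_e+\E\big[\mathcal F(P(0))-\mathcal F(P(H))\big]-\E\sum_e\chi_e\log X(\sigma_e;P_e).
\end{equation}
We have $\mathcal F\le0$, since $c\ge1$. A set of $Z$ customers has at most $Z^Z$ partitions, so $-\mathcal F\le Z\log Z+Z\log c$. The middle term on the right of \eqref{eq-free} is therefore at most $Cr\ell\le C\ell\eps rH$.

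\emph{The last term.} In the exponential race, $\log X(\sigma;P)=-\E_P\log\theta(\sigma)$ plus an absolute constant. The constant does not contribute, because $\E\sum_e\chi_e=0$. Let $\hat\theta(\sigma)$ be $\theta(\sigma)$ clipped to the interval $[r^{-3},\theta_0]$. It is a function of $\sigma$ and the visible data, and $|\log\hat\theta(\sigma)|\le3\ell$. Writing $X=X(\sigma;P)$, we have
\[
\big|\E_P\log\hat\theta(\sigma)-\E_P\log\theta(\sigma)\big|
\le\int_0^{r^{-3}}(1-e^{-Xx})\frac{dx}x+\int_{\theta_0}^\infty e^{-Xx}\frac{dx}x
\le Xr^{-3}+e^{-\ell^2}.
\]
Since $X(\sigma_e;P_e)\le c+Z_e$, \eqref{eq-palm} shows that these errors have expected sum at most $\eps rH$. Lemma~\ref{lem-cancel}, applied to $\log\hat\theta(\sigma)/(3\ell)$, now bounds the last term of \eqref{eq-free} by $C\ell\eps rH$ in absolute value. Together with \eqref{eq-arr}, this proves the lemma.
\end{proof}

\subsection{Approximate detailed balance}

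Choose $t$ uniformly in $[0,H]$, independently of everything else. Let $P=P(t)$ and $Z=Z(t)$, and let $S$ be a $q$-sample of $P$. We write $\Eb$ and $\prb$ for expectation and probability in this experiment.

Call a mark, or a customer, \emph{short} if its service time is at most $T$. A \emph{test function} is a measurable function $g(s,\sigma;S)\in[-1,1]$ of a set $s$ of customers, a mark $\sigma$ and a family $S$. It must depend on customers only through their marks, and it must vanish unless $\sigma$ is short and $|s|+1\le\ell$. Define
\[
U_g=\sum_{B\in P}\sum_{y\in B}g(B-y,\sigma_y;S),\qquad
V_g=r\int\rho(d\sigma)\sum_{s\in P\cup\{\emptyset\}}\pi_\sigma(s;P)\,g(s,\sigma;S).
\]

The following lemma is the key to all our results on GRAND. It says that a typical customer in service is located as if it had just been placed, with an error that is small compared with the number of zero-servers.

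\begin{lem}\label{lem-balance}
Every test function satisfies $|\Eb\,U_g-\Eb\,V_g|\le c\,r^{-2\alpha}$.
\end{lem}

\begin{proof}
\emph{Step 1: truncation.} Let $g^\circ(s,\sigma;S)=g(s,\sigma;S)\one\{|S|<4qr\}$, where $|S|$ is the number of servers in $S$. Put
\begin{align*}
U^\circ(P)&=\sum_{B\in P}\sum_{y\in B}\E_P\,g^\circ(B-y,\sigma_y;S\setminus\{B\}),\\
V^\circ(P)&=r\int\rho(d\sigma)\sum_s\pi_\sigma(s;P)\,\E_P\,g^\circ(s,\sigma;S\setminus\{s\}).
\end{align*}
A term is affected by these changes only if its own server is sampled or $|S|\ge4qr$. When $Z\le2r$, the Chernoff bound shows that this has probability at most $q+e^{-2qr/3}\le2q$. The event $Z>2r$ has exponentially small probability. Hence
\begin{equation}\label{eq-trunc}
|\Eb(U_g-U^\circ)|+|\Eb(V_g-V^\circ)|\le Cqr\le C\eps r .
\end{equation}

\emph{Step 2: weighting by residual service times.} Let $R_t(y)=\min\{T,(d_y-t)^+\}$. For a family $F$, put
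\[
f_t(F)=\sum_{B\in F}\sum_{y\in B}R_t(y)\,g^\circ(B-y,\sigma_y;F\setminus\{B\}).
\]
This vanishes unless $F$ has at most $5qr$ members, and each member contributes at most $\ell$ nonzero terms. With $M=5qr\ell T$, we therefore have
\[
|f_t|\le M,\qquad|f_t-f_{t'}|\le M|t-t'| .
\]
Define
\[
\Psi_t(P)=q^{-1}\E_Pf_t(S)=\sum_{B\in P}\sum_{y\in B}R_t(y)\,\E_P\,g^\circ(B-y,\sigma_y;S\setminus\{B\}).
\]
Then $|\Psi_t(P(t))|\le TZ(t)$. Only short customers contribute to the sum, so between events $\Psi_t(P(t))$ has derivative $-U^\circ(P(t))$.

If $\sigma$ fits $s$, let $s\oplus\sigma$ be $s$ together with a dummy customer that has mark $\sigma$ and $R_t=0$ for all $t\ge0$. Put
\[
\phi_t(\sigma,s;S)=f_t\big((S\setminus\{s\})\cup\{s\oplus\sigma\}\big)-f_t\big(S\cup\{s\}\big),
\]
where $S\cup\{\emptyset\}$ is read as $S$. Also put
\[
\Delta_t(\sigma,s;P)=\E_P\,\phi_t(\sigma,s;S),\qquad
h(\sigma,s;P)=\tau(\sigma)\,\E_P\,g^\circ(s,\sigma;S\setminus\{s\}).
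\]
Inserting the dummy in $s$ changes $f_t(S)$ only when the enlarged server is sampled, which has probability $q$. So the insertion changes $\Psi_t$ by exactly $\Delta_t(\sigma,s;P)$. A departing customer has $R_t=0$, like the dummy. An arriving short customer has $R_t=\tau(\sigma)$, which produces the additional term $h$. Consequently,
\begin{equation}\label{eq-psi}
\begin{split}
\Psi_H(P(H))-\Psi_0(P(0))={}&-\int_0^HU^\circ(P(t))\,dt+\sum_{e:\chi_e=1}h(\sigma_e,s_e;P_e)\\
&+\sum_e\chi_e\,\Delta_{t_e}(\sigma_e,s_e;P_e).
\end{split}
\end{equation}
Note that $|\Delta_t|\le2M$ and $|h|\le T\le M$.

\emph{Step 3: averaging over the server.} Take expectations in \eqref{eq-psi}. Given $\omega$ and $P_e$, the server $s_e$ has law $J_e$. Replace this law by $\pi_{\sigma_e}(\cdot\,;P_e)$ in both sums. By Pinsker's inequality, the Cauchy--Schwarz inequality and Lemma~\ref{lem-entropy}, the total error is at most
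\[
3M\,\E\sum_e\sqrt{2\,\KL_e}\le3M\Big(4rH\,\E\sum_e\KL_e\Big)^{1/2}\le CM\sqrt{\ell\eps}\,rH .
\]
The packing $P(t-)$ is independent of the arrivals from time $t$ on, and $\tau\,d\nu=d\rho$. So after the replacement, the first sum has expectation $\int_0^H\E V^\circ(P(t))\,dt$.

The second sum becomes $\sum_e\chi_e\Gamma_{t_e}(\sigma_e;P_e)$, where
\[
\Gamma_t(\sigma;P)=\sum_s\pi_\sigma(s;P)\Delta_t(\sigma,s;P)=\E_P\,\phi_t(\sigma,s(\sigma);S).
\]
Here $s(\sigma)$ comes from an exponential race that is independent of $S$. By \eqref{eq-race}, inserting the factor $\one\{\theta_\emptyset\le\theta_0\}$ changes the last expectation by at most $2Me^{-\ell^2}$. With this factor, the integrand is a function of $t$, $\sigma$, $S$ and the visible data. It is bounded by $2M$ and is $2M$-Lipschitz in $t$. Lemma~\ref{lem-cancel} therefore gives
\[
\Big|\E\sum_e\chi_e\Gamma_{t_e}(\sigma_e;P_e)\Big|\le CM\eps rH .
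\]

\emph{Step 4: collecting the errors.} The expectation of the left side of \eqref{eq-psi} is at most $2Tr\le2M\eps rH$ in absolute value. Divide by $H$ and use \eqref{eq-trunc}. Since $M=5\ell^3T/a$ and $r=c/a$,
\[
|\Eb\,U_g-\Eb\,V_g|\le CM\sqrt{\ell\eps}\,r\le C\,c\,\ell^{5}\,T\,a^{-7/3}r^{-1/6}.
\]
Since $a\ge r^{p-1}$, we have $a^{-7/3}r^{-1/6}\le r^{(13-14p)/6}=r^{-4\alpha}$. The bound is thus at most $Cc\,\ell^5r^{-3\alpha}$, which is at most $c\,r^{-2\alpha}$ for $r\ge r_0(p)$.
\end{proof}

\section{Product form and duality. Proofs of Theorems~\ref{th-bound} and \ref{th-insens}}
\label{sec-product}

A test function sees $X(\sigma;P)$ only through the sample. We therefore work with the estimate $\hat X$ and the associated weights:
\[
\hat X(\sigma)=c+q^{-1}\#\{B\in S:\sigma\text{ fits }B\},\qquad
v(\sigma)=\min\Big\{1,\frac{\hat X(\sigma)}{4r}\Big\},\qquad w(\sigma)=-\log v(\sigma).
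\]
Since $\hat X\ge c$, we have $0\le w\le\log(4/a)\le\ell$. For a collection $s$ of marks or customers, let $w(s)$ be the sum of their weights $w$, and let $v(s)=e^{-w(s)}$. Call $s$ \emph{admissible} if it is feasible and all its members are short. Put $\zeta=2r^{-2\alpha}$.

The next lemma is an approximate form of \eqref{eq-product} that makes sense in any type space.

\begin{lem}\label{lem-product}
Let $1\le k\le\ell$. Let $\psi(s;S)\in[0,1]$ be a measurable function of a multiset $s$ of $k$ marks and of the marks in the sample. Suppose that $\psi$ vanishes unless $s$ is admissible. Define
\[
A_k(\psi)=\frac{k!}c\,\Eb\sum_{B\in P,\,|B|=k}v(B)\,\psi(B;S),\qquad
\langle\psi\rangle=\Eb\int\psi(\sigma_1,\dots,\sigma_k;S)\,d\rho^k .
\]
Then
\[
6^{-k}\langle\psi\rangle-k!\,\zeta\;\le\;A_k(\psi)\;\le\;3^{-k}\langle\psi\rangle+k!\,\zeta .
\]
\end{lem}

\begin{proof}
Let $\psi^-(s;S)=\int\psi(s+\sigma;S)\,\rho(d\sigma)$. By monotonicity of $\bar\ck$, this function of $k-1$ marks again vanishes unless $s$ is admissible. For a function $\psi$ of the sample alone, put $A_0(\psi)=\Eb\psi$. It suffices to prove that
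\begin{equation}\label{eq-step}
\tfrac16A_{k-1}(\psi^-)-(k-1)!\,\zeta\le A_k(\psi)\le\tfrac13A_{k-1}(\psi^-)+(k-1)!\,\zeta .
\end{equation}
Indeed, iterating \eqref{eq-step} gives the lemma, because $\sum_{j=1}^k(j-1)!\le k!$.

Take the test function $g(s,\sigma;S)=v(s+\sigma)\,\psi(s+\sigma;S)\,\one\{|s|=k-1\}$. Then $\Eb\,U_g=cA_k(\psi)/(k-1)!$. Also
\[
V_g=\int\frac{r\,v(\sigma)}{X(\sigma;P)}\,K(\sigma)\,\rho(d\sigma),\qquad
K(\sigma)=\begin{cases}
c\,\psi(\sigma;S),&k=1,\\[2pt]
\sum_{B\in P,\,|B|=k-1}v(B)\,\psi(B+\sigma;S),&k\ge2 .
\end{cases}
\]
In both cases, $\Eb\int K\,d\rho=cA_{k-1}(\psi^-)/(k-1)!$.

Fix $\sigma$ and a packing $P$ with $Z\le2r$. Then $X=X(\sigma;P)\le3r$. The count in $\hat X(\sigma)$ is binomial with mean $q(X-c)\le qX$. By Bernstein's inequality, $|\hat X(\sigma)-X|\le X/3$ except with probability at most $2e^{-qX/20}\le2e^{-\ell^2/20}$. When this inequality holds, $\hat X(\sigma)\le4r$, and so
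\[
\frac{r\,v(\sigma)}X=\frac{\hat X(\sigma)}{4X}\in\Big[\frac16,\frac13\Big].
\]
The integrand of $V_g$ is always at most $r$, and $K\le r+Z$. So the exceptional cases, including $Z>2r$, contribute at most $c\,r^{-2\alpha}$ to the comparison of $\Eb\,V_g$ with $\Eb\int K\,d\rho$. Lemma~\ref{lem-balance} now gives \eqref{eq-step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-bound}]
Put
\[
b=\log(1/a)\le\ell,\qquad\kappa=\Big\lfloor\frac{\alpha\ell}{\log(6n)}\Big\rfloor\le\ell .
\]
If $r<r_0(p)$ or $\kappa=0$, a suitable constant makes $C\log n/b\ge1$, and \eqref{eq-main} follows from $N\le Z$. So assume that $r\ge r_0(p)$ and $\kappa\ge1$. Then
\begin{equation}\label{eq-kappa}
(6n)^\kappa\le r^\alpha,\qquad\frac1\kappa\le\frac{2\log(6n)}{\alpha b}.
\end{equation}

Call a server \emph{good} if it is admissible and has at most $\kappa$ customers. Let $N'$ be the number of good servers in $P$. Every other server has more than $\kappa$ customers or contains a customer that is not short. Hence
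\begin{equation}\label{eq-good}
\Eb N\le\Eb N'+r/\kappa+r\beta(T).
\end{equation}
We will bound the mean weight
\[
W=\Eb\int w(\sigma)\,\one\{\sigma\text{ short}\}\,\rho(d\sigma)
\]
from below in terms of $N'$, and from above in terms of $L_n$.

\emph{Step 1: occupied servers have weight nearly $b$ or more.} For $x\ge0$ and $k\le\kappa$, take
\[
\psi(s;S)=\frac{ae^x}{v(s)}\,\one\{s\text{ admissible},\ w(s)\le b-x\}.
\]
This is at most $1$, because $w(s)\le b-x$ means $v(s)\ge ae^x$. Since $c=ar$, the upper bound in Lemma~\ref{lem-product} gives
\[
\Eb\,\#\{B\in P\text{ good}:|B|=k,\ w(B)\le b-x\}\le re^{-x}\big(3^{-k}/k!+\zeta\big).
\]
Sum over $k\le\kappa$ and integrate over $x\ge0$. As $e^{1/3}-1+\kappa\zeta\le1$ for large $r$, we get
\[
\Eb\sum_{B\text{ good}}(b-w(B))^+\le r .
\]
Next apply Lemma~\ref{lem-balance} to $g=\ell^{-1}w(\sigma)\one\{\sigma\text{ short},\ |s|+1\le\ell\}$. Since $w\ge0$, this gives
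\[
\Eb\sum_{B\text{ good}}w(B)\le rW+\ell c\,r^{-2\alpha}\le rW+r .
\]
Adding the two bounds, we obtain
\begin{equation}\label{eq-slack}
b\,\Eb N'\le rW+2r .
\end{equation}

\emph{Step 2: feasible sets have weight nearly $b$ or less.} Let $\sigma_1,\sigma_2,\dots$ be i.i.d.\ with law $\rho$, independent of $(P,S)$. For $x\ge0$ and $k\le\kappa$, take
\[
\psi(s;S)=\one\{s\text{ admissible},\ w(s)\ge b+x\}.
\]
Where $\psi=1$ we have $v(s)\le ae^{-x}$. Since $\Eb N\le r$, it follows that $A_k(\psi)\le k!\,e^{-x}$. The lower bound in Lemma~\ref{lem-product} gives
\begin{equation}\label{eq-dual}
\prb\big\{(\sigma_1,\dots,\sigma_k)\text{ is admissible and has weight at least }b+x\big\}\le6^kk!\,(e^{-x}+\zeta).
\end{equation}

For $J\subseteq\{1,\dots,n\}$ with $1\le|J|\le\kappa$, let $\sigma_J$ be the multiset of the marks $\sigma_j$, $j\in J$. Define its excess weight by
\[
\eta_J=\big(w(\sigma_J)-b-|J|\log(12n)\big)^+\,\one\{\sigma_J\text{ admissible}\}.
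\]
We have $\eta_J\le\kappa\ell\le\ell^2$. Integrating \eqref{eq-dual} gives, for $|J|=k$,
\[
\Eb\,\eta_J\le6^kk!\,\big((12n)^{-k}+\ell^2\zeta\big).
\]
There are at most $n^k/k!$ such sets $J$. By \eqref{eq-kappa},
\[
\Eb\sum_J\eta_J\le\sum_{k\ge1}2^{-k}+\ell^2\zeta\sum_{k=1}^\kappa(6n)^k\le1+2\ell^2\zeta r^\alpha\le2 .
\]

\emph{Step 3: weak duality.} Take an optimal packing of $\sigma_1,\dots,\sigma_n$. Delete the marks that are not short, and cut each server into as few pieces of size at most $\kappa$ as possible. This produces at most $\OPT(\sigma_1,\dots,\sigma_n)+n/\kappa$ pieces, all admissible. A piece $J$ has weight at most $b+|J|\log(12n)+\eta_J$. Therefore
\[
\sum_{j=1}^nw(\sigma_j)\one\{\sigma_j\text{ short}\}
\le b\Big(\OPT(\sigma_1,\dots,\sigma_n)+\frac n\kappa\Big)+n\log(12n)+\sum_J\eta_J .
\]
Taking expectations and dividing by $n\ge2$, we get
\[
W\le b\,(L_n+1/\kappa)+\log(12n)+1 .
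\]
Combining this with \eqref{eq-good} and \eqref{eq-slack} gives
\[
\frac{\Eb N}r\le L_n+\frac2\kappa+\frac{\log(12n)+3}b+\beta(T).
\]
By \eqref{eq-kappa}, this implies \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-insens}]
Fix any $p\in(13/14,1)$. For large $r$, we have $c=ar\ge r^p$, and every feasible configuration has size at most $\ell$. We work in the stationary regime, where the time average in $\Eb$ has no effect, and write $\bx^r=\bx^r(\infty)$.

For $\bx\in\R_+^{\ck}$, set $x_{\boldsymbol0}=a$ and $x_{(i)}=a+\sum_{\bk\in\ck:\,\bk+\be_i\in\ck}x_{\bk}$. Fix $\bk\in\ck$ and $i$ with $k_i\ge1$. Define the continuous function
\[
\Phi(\bx)=k_ix_{\bk}-\rho_i\,\frac{x_{\bk-\be_i}}{x_{(i)}},
\]
and let $\bar\Phi$ be $\Phi$ clipped to $[-1,1]$.

Let $\hat\bx^r$ be the vector of configuration counts in the sample $S$, divided by $qr$. Then $\E\|\hat\bx^r-\bx^r\|^2\le1/(qr)\to0$. Apply Lemma~\ref{lem-balance} to
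\[
g(s,\sigma;S)=\bar\Phi(\hat\bx^r)\,\one\{\sigma\text{ is short and of type }i,\ s\text{ has configuration }\bk-\be_i\}.
\]
Dropping the restriction to short marks changes each of $\E U_g/r$ and $\E V_g/r$ by at most $\beta(T)$. Hence
\[
\big|\E\,\bar\Phi(\hat\bx^r)\,\Phi(\bx^r)\big|\le r^{-2\alpha}+2\beta(r^\alpha)\to0 .
\]

The number of type-$i$ customers is Poisson with mean $r\rho_i$. So the family $\bx^r$ is tight, and every limit in distribution $\bx$ lies in $\cx$ almost surely. The variables $|\Phi(\bx^r)|\le1+Z/r$ are uniformly integrable. It follows that $\E\,\bar\Phi(\bx)\Phi(\bx)=0$, and so $\Phi(\bx)=0$ almost surely.

This holds for every pair $(\bk,i)$. By induction on the size of $\bk$, the point $\bx$ has the form \eqref{eq-product} with $\vartheta_i=\rho_i/x_{(i)}$. Therefore $\bx=\bx^{*,a}$ almost surely.
\end{proof}

\section{Discussion and further work}
\label{sec-discussion}

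A single rule, with one parameter fixed in advance, is asymptotically optimal in all the systems considered here. The structure of the packing problem enters the bound \eqref{eq-main} only through $L_n$, and the service time tail only through $\beta$. By Theorem~\ref{th-oracle}, the logarithmic rate cannot be improved in the worst case by any algorithm that relies on polynomially many feasibility tests. For a fixed system the gap may be much smaller than our bound.

The threshold $13/14$ comes from the method. Lemma~\ref{lem-entropy} controls the total entropy production, whereas Lemma~\ref{lem-balance} needs accuracy on the much smaller scale of the zero-servers. An estimate that separates the contributions of different configurations might remove this loss.

\begin{conjecture}
The conclusion of Theorem~\ref{th-opt} holds for GRAND($Z^p$) in every system and for every $p\in(0,1)$.
\end{conjecture}

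Two other directions seem natural. One is to determine how long GRAND needs to recover from a bad packing; we have not tried to optimize the horizon $r^{1/3}$. The other is to allow arrival rates that change in time. Lemma~\ref{lem-cancel} uses the equality of arrival and departure intensities over short windows, so slowly varying demand is the first case to consider.

\end{document}
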